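# Small Subsidies Make the Price of Stability of Undirected Multicast Games Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Augustine, Caragiannis, Fanelli and Kalaitzis [4] studied how subsidies can turn a cheap network into a Nash equilibrium under fair cost sharing. For broadcast games they showed that a $1/\mathrm e$ fraction of the optimal cost suffices. They asked whether an equilibrium can be computed efficiently with an arbitrarily small fraction, and what happens in multicast games.

We answer both questions. For every fixed $\varepsilon>0$, we give a polynomial-time algorithm that computes, in any undirected multicast game, a tree of cost $O(\log(1/\varepsilon))\cdot\mathrm{OPT}$ and subsidies of at most $\varepsilon\cdot\mathrm{OPT}$ under which the tree is an exact Nash equilibrium. Without subsidies, the best known bound is $O(\log\log n)\cdot\mathrm{OPT}$, and it is an existence result. We also prove that subsidies of $\mathrm{OPT}/\mathrm e$ enforce every optimal Steiner tree, which is tight.

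## 1 Introduction

An instance of the *Steiner tree* problem consists of a connected undirected graph $G=(V,E)$ with costs $c_e\ge0$, a root $r$, and $n$ sources $s_1,\dots,s_n\neq r$, which need not be distinct. A Steiner tree is a tree $T$ that contains $r$ and all sources, and whose leaves other than $r$ are sources. We write $c(T)=\sum_{e\in T}c_e$, and use the same convention for other functions on edges. The minimum of $c(T)$ is denoted by $\mathrm{OPT}$, and $H_k$ is the $k$-th harmonic number.

### 1.1 Multicast Games with Subsidies

In a *multicast game* [2], player $i\in\{1,\dots,n\}$ chooses an $s_i$-$r$ path $P_i$. The *load* $k_e$ is the number of players using $e$. A *broadcast game* is the special case with one player at every vertex other than $r$.

A designer may grant *subsidies* $b_e\in[0,c_e]$. Player $i$ then pays
$$\sum_{e\in P_i}\frac{c_e-b_e}{k_e}.$$
A Steiner tree $T$ prescribes a path for each player. We say that $b$ *enforces* $T$ if this profile is a pure Nash equilibrium. The social cost is the full cost $c(T)$, including the subsidized part. For $b=0$, the worst-case ratio between the cheapest equilibrium and $\mathrm{OPT}$ is the *price of stability* (PoS).

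As an example, take a triangle with $c_{rs_1}=c_{s_1s_2}=1$ and $c_{rs_2}=5/4$. In the optimal tree, Player 2 pays $3/2$ and prefers her direct edge. A subsidy of $1/4$ on $s_1s_2$ removes this incentive.

Subsidizing an optimal tree in full always works. The *stable network design* problem of [4] asks how good a network can be enforced with a smaller budget, and whether it can be found efficiently.

### 1.2 Our Results

Our main result is that any positive fraction of $\mathrm{OPT}$ is enough to remove the dependence on the number of players.

**Theorem (Main Result, Informal).** *In undirected multicast games, subsidies of $\varepsilon\cdot\mathrm{OPT}$ enforce a tree of cost $O(\log(1/\varepsilon))\cdot\mathrm{OPT}$. The tree and the subsidies can be computed in polynomial time.*

We also determine the budget needed to enforce the optimum itself. Table 1 compares the bounds.

| Budget | Cost enforceable by earlier work | This paper (multicast) |
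|---|---|---|
| $\varepsilon\cdot\mathrm{OPT}$ | multicast: $O(\log\log n)\,\mathrm{OPT}$ [13]; broadcast: $O(\mathrm{OPT})$ [6] | $O(\log\frac1\varepsilon)\,\mathrm{OPT}$, in polynomial time |
| $\mathrm{OPT}/\mathrm e$ | broadcast only: $\mathrm{OPT}$ [4] | $\mathrm{OPT}$, and the budget is tight |

*Table 1: The earlier bounds in the first row use no subsidies and come without a polynomial-time algorithm.*

In directed networks, no budget $\varepsilon\cdot\mathrm{OPT}$ with fixed $\varepsilon<1$ gives a constant bound (Section 6).

### 1.3 Proof Techniques and Significance

We follow the approach that Harks, Huber and Surek [11] developed for separable cost sharing protocols. They describe enforceability by a linear program that collects as much as possible from the players. When some cost remains unpaid, they use the alternative paths that block further payments to build a cheaper network.

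In our setting the unpaid cost is the subsidy. Some subsidy may be unavoidable even for an optimal tree, so the blocking alternatives cannot always produce a cheaper tree. We show that they produce a better tree for a suitable *bounded concave* objective. This objective resembles Rosenthal's potential at small loads and is constant at large loads. Since it is bounded, the cost of the resulting tree does not depend on $n$. Since it takes few values, local search is fast.

The main difficulty is that the objective assigns no shares to heavily loaded edges, although these may carry most of the cost. We charge them separately, and then correct the shares on all other edges so that the equilibrium is exact.

Whether multicast games have constant PoS is a long-standing question [2, 9, 13]. We do not decide it. Our result shows that an arbitrarily small budget secures both constant efficiency and efficient computation.

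### 1.4 Related Work

Anshelevich et al. [2] proved that the PoS of fair cost sharing is at most $H_n$, which is tight in directed graphs. For undirected multicast games, Li [12] obtained $O(\log n/\log\log n)$, and Mamageishvili [13] recently obtained $O(\log\log n)$. Constant bounds are known for broadcast games [6] and quasi-bipartite graphs [9]. A lower bound of $1.862$ appears in [5]. Lemma 6 below is the block rerouting argument of [13], adapted to our objective.

The closest work is [4]. It shows that the cheapest subsidies for a given network can be found by linear programming, that stable network design is NP-hard, and that $\mathrm{OPT}/\mathrm e$ is the tight budget for minimum spanning trees in broadcast games. Our LP extends its broadcast LP. Buchbinder et al. [7] study subsidies financed by taxes on the players. Albers and Lenzner [1] show that an optimal Steiner tree is an $H_n$-approximate equilibrium, and that this is tight.

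If shares may differ between the users of an edge, then optimal single-sink networks can be stabilized without subsidies [3, 8]. We use the theorem of [3] in Section 5. Comparing the optima of a family of concave objectives, as we do in Appendix A.4, is a theme of simultaneous buy-at-bulk design [10].

## 2 An LP-Characterization of Enforceability with Subsidies

Fix a Steiner tree $T$, drawn with the root at the top. We have $k_e\ge1$ for $e\in T$ and $k_e=0$ otherwise. Let $T[x,y]$ be the tree path between $x$ and $y$.

**Definition 1.** Let $U$ be a subtree of $T$ containing $r$. A *$U$-alternative* is a path $Q$ in $G$ from a vertex $x$ of $U$ to another vertex $y$ of $U$ that has no edge and no inner vertex in $U$. If $l$ is the lowest common ancestor of $x$ and $y$, we put $A(Q)=T[x,l]$ and $B(Q)=T[y,l]$. A $T$-alternative is simply called an *alternative*.

Consider the linear program $\mathrm{LP}(T)$:
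$$\max\ \sum_{e\in T}k_ew_e$$
subject to
$$0\le w_e\le c_e/k_e\qquad\text{for all }e\in T,\tag{1}$$
$$\sum_{e\in A(Q)}w_e-\sum_{e\in B(Q)}\frac{k_e}{k_e+1}\,w_e\le c(Q)\qquad\text{for all alternatives }Q.\tag{2}$$
Only a cheapest alternative for each ordered pair $(x,y)$ matters, so the program has polynomial size.

**Theorem 1.** *Subsidies $b$ that vanish outside $T$ enforce $T$ if and only if $w_e=(c_e-b_e)/k_e$ is feasible for $\mathrm{LP}(T)$. In that case $b(E)=c(T)-\sum_e k_ew_e$.*

*Proof.* Condition (1) says that $0\le b_e\le c_e$. A player pays $w_e$ for an edge of her own path, and she would pay $k_ew_e/(k_e+1)$ for any other edge of $T$.

If (2) fails for $Q$, then $A(Q)$ is nonempty. A player whose path contains $x$ gains by replacing $T[x,r]$ with $Q$ followed by $T[y,r]$.

Conversely, assume (2). Let $\pi_i(v)$ be the price of $T[v,r]$ for player $i$. Along a tree edge, $\pi_i$ changes by her price for that edge. Along an alternative $Q$, the decrease $\pi_i(x)-\pi_i(y)$ is at most the left side of (2), hence at most $c(Q)$. Every $s_i$-$r$ path splits into tree edges and alternatives. It therefore costs her at least $\pi_i(s_i)$, which is her current payment. ∎

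## 3 A Constant Bound for Arbitrarily Small Budgets

**Theorem 2 (Main Theorem).** *For every $\varepsilon\in(0,1/2]$, every undirected multicast game has a Steiner tree $T$ and subsidies $b$ enforcing $T$ such that*
$$c(T)=O(\log(1/\varepsilon))\cdot\mathrm{OPT}\qquad\text{and}\qquad b(E)\le\varepsilon\cdot\mathrm{OPT}.$$
*For rational costs and fixed $\varepsilon$, they can be computed in deterministic polynomial time.*

Throughout, $O(\cdot)$ hides only absolute constants. The proof needs some definitions.

Let $\eta>0$ be smaller than a suitable absolute constant. Put
$$\Lambda=2^{\lceil2\eta^{-5}\rceil},\qquad S=\ln\Lambda,$$
so that $\eta^{-5}\le S\le3\eta^{-5}$. For an integer *threshold* $K\ge16$, let $L=(\Lambda-1)K$. For integers $k\ge0$ define
$$f(k)=\sum_{i=1}^K\frac1{k+i},\qquad R(k)=f(\min\{k,L\})-f(L),\qquad g(k)=R(0)-R(k).$$
Our objective is
$$\Psi(T)=\sum_{e\in T}c_e\,g(k_e).$$

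An edge of $T$ is *light* if $k_e\le\eta K$, *medium* if $\eta K<k_e\le L$, and *heavy* if $k_e>L$. We write $T^{\rm med}$ for the set of medium edges. The heavy edges together with $r$ form a subtree $T^{\rm hvy}$, and a $T^{\rm hvy}$-alternative is called a *bridge*. Every edge of $G$ that is not heavy, including those outside $T$, receives the length
$$\ell_e=\frac{c_e}{k_e+1}.$$

Let $Z$ be an oriented cycle of $G$. Let $Z^-$ consist of the tree edges that $Z$ traverses downwards, and let $Z^+$ consist of its other edges. Pushing $t$ units of flow around $Z$ changes the loads to $|k_e-t|$ on $Z^-$ and to $k_e+t$ on $Z^+$. This fails to decrease the objective exactly when
$$\sum_{e\in Z^-}c_e\big[R(|k_e-t|)-R(k_e)\big]\le\sum_{e\in Z^+}c_e\big[R(k_e)-R(k_e+t)\big].\tag{3}$$
For an alternative or a bridge $Q$, let $Z(Q)$ be the cycle that descends $A(Q)$, follows $Q$ and ascends $B(Q)$.

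**Definition 2.** A Steiner tree $T$ is *settled* if the following three conditions hold, where $\beta=O(S^{3/4})$ is the integer fixed in Appendix A.1.

- **(S1)** For every alternative $Q$ and every integer $t\ge1$, the cycle $Z(Q)$ satisfies (3).
- **(S2)** For every bridge $Q$ and every integer $t\ge1$, we have $\sum_{e\in A(Q)}c_eR(|k_e-t|)\le K\ell(Q)$.
- **(S3)** There is a function $\varphi:V\to\mathbb R$, called a *ramp*, with the following properties:
  - $\varphi(v)=\varphi(v')$ for every heavy edge $vv'$;
  - $|\varphi(v)-\varphi(v')|\le\beta\ell_e$ for every other edge $e=vv'$ of $G$;
  - $\varphi(v)-\varphi(v')\ge\ell_e$ for every non-heavy tree edge $e=vv'$ with lower end $v$.

Theorem 2 rests on the following two statements.

**Proposition 1.** *For fixed $\eta$ and $K$, one can in polynomial time either verify that $T$ is settled or find a Steiner tree with smaller $\Psi$.*

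**Proposition 2.** *A settled tree $T$ is enforced by subsidies of at most $2\eta\,c(T)+c(T^{\rm med})$.*

## 4 Sketch of the Proof of Theorem 2

Complete proofs are in Appendix A. We run a local search for $\Psi$ and construct a solution of $\mathrm{LP}(T)$ for the resulting tree.

**Light edges.** Inequality (3) with $t=1$ shows that the marginal shares $c_e(g(k_e)-g(k_e-1))$ satisfy (2). They pay for almost all of each light edge. Multiplying all shares by $1-\eta$ creates a slack of $\eta\,c(Q)$ in (2).

**Heavy edges.** Their marginal shares are zero. Condition (S2) compares them with the lengths of bridges, and summing it over $L$ consecutive values of $t$ gains a factor of about $S$. This yields shares that pay for almost all of $T^{\rm hvy}$. The cost of reaching the root then changes at a rate of only $O(\log(1/\eta)/S)$ along bridges.

**Joining the two.** Two nearby players may enter $T^{\rm hvy}$ at points with different remaining costs. We interpolate these costs over the rest of the graph. Interpolation may make some shares negative, which we repair by adding a multiple of the ramp. The repair loses a factor $O(S^{3/4})$. This is less than the gain $S$, so the total error fits into the slack.

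**Medium edges.** These may need a full subsidy. We maintain one tree for each of $O(1/\eta)$ thresholds and show that the medium edges are cheap in one of them.

**Total cost.** Block rerouting bounds $c(T)$ by $O(\log\log K)\cdot\mathrm{OPT}$. All our thresholds satisfy $\log K=\mathrm{poly}(1/\eta)$.

## 5 Enforcing an Optimal Steiner Tree

The next lemma converts personal cost shares into equal ones. It is also used in the proof of Theorem 2. An *upward path* is a tree path from a vertex to one of its ancestors.

**Lemma 1.** *Let $U\subseteq T$, and let $\mathcal A$ be a finite family of upward paths in $U$ with capacities $D_A\ge0$. Suppose that numbers $p_{i,e}\ge0$, for $e\in U\cap P_i$, satisfy*
$$\sum_i p_{i,e}\ge c_e\quad(e\in U),\qquad \sum_{e\in A\cap P_i}p_{i,e}\le D_A\quad(A\in\mathcal A,\ 1\le i\le n).$$
*Then for every $\alpha>0$ there is a vector $w$ on $U$ with*
$$0\le w_e\le c_e/k_e,\qquad w(A)\le\alpha D_A\ \ (A\in\mathcal A),\qquad\sum_{e\in U}k_ew_e\ge(1-\exp(-\alpha))\,c(U).$$

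*Proof.* Decrease the payments until $\sum_ip_{i,e}=c_e$. We may then add each single edge $e\in U$ to $\mathcal A$, with capacity $c_e$.

We first claim that every $F\subseteq U$ admits $z\ge0$, supported on $F$, with $z(A)\le D_A$ for all $A$ and $\sum_ek_ez_e\ge c(F)$. Start from $z=0$. Process $F$ from top to bottom, and raise each $z_e$ until some constraint containing $e$ is tight. We show by induction on the depth of $v\in P_i$ that
$$z(T[v,r])\ge\sum_{e\in F\cap T[v,r]}p_{i,e}.$$
The inductive step is immediate if the edge above $v$ is not in $F$. Otherwise, let $A$ be the tight path for this edge and let $l$ be its top vertex. Then $z(T[v,l])=D_A\ge\sum_{e\in T[v,l]}p_{i,e}$, and the induction hypothesis applies at $l$. Taking $v=s_i$ and summing over $i$ proves the claim.

Now maximize $\sum_ek_ew_e$ subject to $0\le w_e\le c_e/k_e$ and $w(A)\le\alpha D_A$. By LP duality there is $\lambda\ge0$ such that, with $y_e=\sum_{A\ni e}\lambda_A$, the maximum equals
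$$\alpha\sum_A\lambda_AD_A+\sum_{e\in U}c_e\max\{0,\,1-y_e/k_e\}.$$
For $\theta\in(0,1]$ let $F_\theta=\{e\in U:y_e\ge\theta k_e\}$. The claim for $F_\theta$ gives
$$\sum_A\lambda_AD_A\ge\sum_ey_ez_e\ge\theta\,c(F_\theta).$$
Since $\alpha=\int_{\exp(-\alpha)}^1d\theta/\theta$, the first term of the maximum is at least $\int_{\exp(-\alpha)}^1c(F_\theta)\,d\theta$. The second term equals $\int_0^1c(U\setminus F_\theta)\,d\theta$. Their sum is at least $(1-\exp(-\alpha))\,c(U)$. ∎

**Theorem 3.** *In an undirected multicast game, every optimal Steiner tree is enforced by subsidies of at most $\mathrm{OPT}/\mathrm e$. The constant $1/\mathrm e$ cannot be improved.*

*Proof.* We use the following theorem of Anshelevich, Dasgupta, Tardos and Wexler [3]. Suppose that players offer arbitrary nonnegative payments for edges, and that an edge is bought when the offers cover its cost. Each player minimizes her total offer subject to being connected to the common root by bought edges. Then every minimum-cost Steiner tree $T$ is bought by some Nash equilibrium $p$.

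In this equilibrium, player $i$ offers nothing outside $P_i$. Let $Q$ be an alternative from $x$ to $y$ such that $A(Q)$ shares an edge with $P_i$. She could withdraw her offers on $A(Q)\cap P_i$ and buy $Q$. She would stay connected by following $P_i$ until it meets $A(Q)$, descending to $x$, and continuing along $Q$ and $T[y,r]$. Hence $\sum_{e\in A(Q)\cap P_i}p_{i,e}\le c(Q)$.

Apply Lemma 1 with $U=T$, $\alpha=1$, and the paths $A(Q)$ with capacities $c(Q)$. The resulting $w$ satisfies (1) and (2), so Theorem 1 gives the upper bound. The matching lower bound holds already for broadcast games [4]. ∎

## 6 A Lower Bound for Directed Networks

A rescaling of the standard instance of [2] shows that both theorems need undirected edges.

**Proposition 3.** *Let $0<\gamma<1$ and $\gamma H_n\ge1$. There is a directed multicast game with $\mathrm{OPT}=1$ in which, under any subsidies of total less than $1-\gamma$, every equilibrium costs $\gamma H_n$.*

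*Proof.* Take arcs $(s_i,r)$ of cost $\gamma/i$, arcs $(s_i,v)$ of cost $0$, and an arc $(v,r)$ of cost $1$. Suppose that $k\ge1$ players use $(v,r)$. Each of them pays more than $\gamma/k$. One of them has index at least $k$, and she prefers her direct arc. So in equilibrium all players use their direct arcs. ∎

## 7 Summary and Open Problems

In undirected multicast games, a budget of $\mathrm{OPT}/\mathrm e$ enforces the optimum, and any smaller fixed fraction of $\mathrm{OPT}$ enforces an efficiently computable constant-factor approximation. Three questions remain.

- What is the best dependence of the cost on $\varepsilon$?
- Our running time has the form $F(\varepsilon)\cdot\mathrm{poly}(|E|,n)$ arithmetic operations, with $F$ doubly exponential in a power of $1/\varepsilon$. Can $F$ be made polynomial?
- Is there an analogue of Theorem 2 for arbitrary source-sink pairs?

# Appendix

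## A Proof of the Main Theorem

Write $u_k=\ln(1+k/K)$, so that $u_L=S$, and let $\Delta(k)=g(k)-g(k-1)$. The definitions give
$$\frac K{k+K}\le f(k)\le\frac K{k+1},\qquad0\le R(k)\le f(k),\qquad R(k)=0\ \text{ for }k\ge L,\tag{4}$$
$$\Delta(k)=\frac K{k(k+K)}=\frac{\exp(-u_k)}k\ \text{ for }1\le k\le L,\qquad\Delta(k)=0\ \text{ for }k>L.\tag{5}$$
Thus $k\Delta(k)$ is nonincreasing, $g$ is concave and nondecreasing, and $R$ is convex. Moreover,
$$\tfrac12H_{\min\{k,K\}}\le g(k)\le H_{\min\{k,K\}}.\tag{6}$$
Summing the lower bound in (4), and using $Lf(L)\le K$, gives
$$\sum_{j=0}^{k-1}f(j)\ge Ku_k,\qquad\sum_{j=0}^{k-1}R(j)\ge K(\min\{u_k,S\}-1).\tag{7}$$

### A.1 Proof of Proposition 1

A *routing* is an integral flow that sends one unit from each $s_i$ to $r$. Its *value* is $\sum_ec_eg(a_e)$, where $a_e$ is the absolute net flow on $e$. The following fact about concave-cost flows is standard.

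**Lemma 2.** *From any routing one can compute in polynomial time a Steiner tree whose $\Psi$ is at most the value of the routing.*

*Proof.* Suppose that the support contains a cycle. Vary the flow around it within the interval in which no edge changes direction. This interval has at least one finite endpoint, and the value is concave and nonnegative on it. Hence some finite endpoint is no worse than the current flow, and there an edge leaves the support. Repeat until the support is a forest. It is then a Steiner tree with loads $a_e$. ∎

Let
$$C_0=\tfrac43+2\exp(30),\qquad\beta=\big\lceil2C_0(1+S)^{3/4}\big\rceil.$$

**Lemma 3.** *If an oriented cycle $Z$ satisfies (3) for all $t\ge1$, then $\ell(Z^-\setminus T^{\rm hvy})\le\beta\,\ell(Z^+\setminus T^{\rm hvy})$.*

*Proof.* We add the inequalities (3) with the weights
$$\mu(t)=\frac1{(t+K)(1+u_t)^{7/4}},$$
and add the inequality for $t=1$ once more with weight $W=2\exp(30)K$. The function $\mu$ is a product of positive, decreasing, convex functions, so it is decreasing and convex. Integration gives
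$$\sum_{t>k}\mu(t)\le\tfrac43(1+u_k)^{-3/4}\qquad(k\ge0).$$
The weighted sum reads $\sum_{Z^-}c_eX(k_e)\le\sum_{Z^+}c_eY(k_e)$, where
$$X(k)=\sum_{t\ge1}\mu(t)\big[R(|k-t|)-R(k)\big]+W\Delta(k),$$
$$Y(k)=\sum_{t\ge1}\mu(t)\big[R(k)-R(k+t)\big]+W\Delta(k+1).$$
For $k>L$ we have $X(k)\ge0=Y(k)$. For every $k\ge0$, (4) and (5) give $Y(k)\le C_0K/(k+1)$. It therefore suffices to prove
$$X(k)\ge\frac K{2k}(1+S)^{-3/4}\qquad(1\le k\le L).\tag{8}$$
Write $u=u_k\le S$.

If $u<30$, the series in $X(k)$ is at least $-\frac43R(k)\ge-\frac43K/k$, while $W\Delta(k)\ge2K/k$. This proves (8).

Let $u\ge30$. Since $k\le L$, we have $R(j)-R(k)\ge f(j)-f(k)$ for all $j\ge0$. For $0<j<k$, pair the terms $t=k-j$ and $t=k+j$. Here $f(j)-f(k)\ge0$ and $\mu(k-j)+\mu(k+j)\ge2\mu(k)$. Consequently,
$$X(k)\ge\mu(k)\sum_{|j|<k}\big[f(|j|)-f(k)\big]-f(k)\sum_{t\ge2k}\mu(t).$$
By (4) and (7), the first sum satisfies
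$$2\sum_{j=0}^{k-1}f(j)-f(0)-(2k-1)f(k)\ge K(2u-3).$$
Using $k/(k+K)=1-\exp(-u)$, we obtain
$$X(k)\ge\frac Kk(1+u)^{-3/4}\left[(1-\exp(-u))\frac{2u-3}{1+u}-\frac43\right].$$
The bracket exceeds $1/2$ for $u\ge30$, which proves (8). ∎

*Proof of Proposition 1.* By Lemma 2, it suffices to find a violation of (3) whenever $T$ is not settled. All values $t\ge n+L$ give the same inequality, so a given cycle can be tested in polynomial time.

For (S1), test a cheapest alternative for each ordered pair of vertices.

For (S2), test an $\ell$-shortest bridge for each ordered pair. Suppose that $Z(Q)$ satisfies (3). The function $R$ vanishes at the loads of heavy edges. After moving the edges of $Q$ to the right side, each contributes at most $c_eR(k_e)\le K\ell_e$. This gives the inequality in (S2). So a violation of (S2) is a violation of (3).

Condition (S3) is a system of difference constraints. In its constraint digraph:

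- a heavy edge has length $0$ in both directions;
- a non-heavy tree edge has length $\beta\ell_e$ upwards and $-\ell_e$ downwards;
- an edge outside $T$ has length $\beta\ell_e$ in both directions.

The Bellman–Ford algorithm finds either a ramp or a simple negative directed cycle. The two arcs of a single edge have nonnegative total length, so such a cycle is an oriented cycle $Z$ of $G$. By Lemma 3, $Z$ violates (3) for some $t$. ∎

### A.2 Proof of Proposition 2

Let $T$ be settled, and put $\kappa=2\ln(1/\eta)/(S-1)$. We begin with the heavy edges.

**Lemma 4.** *There is a vector $z$ on $T^{\rm hvy}$ with $0\le z_e\le c_e/k_e$ such that $z(A(Q))\le\kappa\,\ell(Q)$ for every bridge $Q$, and*
$$\sum_ek_ez_e\ge(1-\eta)\,c(T^{\rm hvy}).$$

*Proof.* We give each player at most two positive integer labels, with the following property. For every heavy edge $e$, each of the numbers $k_e-L+1,\dots,k_e$ is a label of some user of $e$.

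Process the heavy edges from bottom to top. For each of them, keep a reserve of $L$ users who have only one label so far. There are three cases for the current edge $e$.

1. *No heavy edge lies directly below $e$.* Label its users $1,\dots,k_e$, and take any $L$ of them as the reserve.
2. *Exactly one heavy edge $e'$ lies directly below $e$.* The users of $e$ who avoid $e'$ are still unlabelled. Label them $k_{e'}+1,\dots,k_e$. The other required labels are present by the property for $e'$. Keep the reserve of $e'$.
3. *At least two heavy edges lie directly below $e$.* Give the reserve of one of them the second labels $k_e-L+1,\dots,k_e$. Keep the reserve of another.

Let $\Gamma=\sum_{j=0}^{L-1}R(j)$. By (7), $\Gamma\ge K(S-1)$. For heavy $e\in P_i$ set
$$p_{i,e}=\frac{c_e}\Gamma\sum_{t\text{ label of }i}R(|k_e-t|).$$
The labelling ensures $\sum_ip_{i,e}\ge c_e$. By (S2), each player pays at most $2K\ell(Q)/\Gamma\le2\ell(Q)/(S-1)$ on $A(Q)$. Now apply Lemma 1 with $U=T^{\rm hvy}$ and $\alpha=\ln(1/\eta)$. ∎

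The next lemma controls the effect of the factors $k_e/(k_e+1)$ in (2).

**Lemma 5.** *For every alternative $Q$,*
$$\sum_{e\in B(Q)}\frac{c_e}{k_e^2}=O(c(Q))\qquad\text{and}\qquad\sum_{e\in B(Q)\cap T^{\rm hvy}}\frac{c_e}{k_e^2}=O(c(Q)/S).$$

*Proof.* Put $\sigma_t(k)=R(|k-t|)+R(k+t)-2R(k)$. Adding (S1) for $Q$ and for its reversal gives
$$\sum_{e\in A(Q)\cup B(Q)}c_e\,\sigma_t(k_e)\le2g(t)\,c(Q).\tag{9}$$
By convexity, $\sigma_t(k)\ge0$ for $t\le k$. For $t>k$ we have $\sigma_t(k)\ge-2R(k)$. Hence, by (4) and (7),
$$\sum_{t\ge1}\frac{\sigma_t(k)}{t^2}\ge\frac1{k^2}\Big(\sum_{j=0}^{k-1}R(j)-2kR(k)\Big)-\frac{2R(k)}k\ge\frac K{k^2}\big(\min\{u_k,S\}-5\big).$$
Since $k\Delta(k)$ is nonincreasing, we also have, for $k\le L$,
$$\sigma_1(k)=\Delta(k)-\Delta(k+1)\ge\frac{\Delta(k)}{k+1}\ge\frac{\exp(-u_k)}{2k^2}.$$

Add the inequalities (9) with weights $1/(Kt^2)$, and add the one for $t=1$ once more with weight $12\exp(6)$. The extra term is nonnegative for every $k$, and it is at least $6/k^2$ when $u_k\le6$. So every $c_e$ receives a coefficient of at least $1/k_e^2$. For heavy $e$ the coefficient is at least $(S-5)/k_e^2$. The right side is $O(c(Q))$, because $g(1)\le1$ and $g(t)\le H_K\le K$. ∎

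*Proof of Proposition 2.* Let $d$ be the shortest-path distance with lengths $\ell$ after deleting the heavy edges from $G$. For $x\in V(T^{\rm hvy})$ put $h_0(x)=z(T[x,r])$, with $z$ from Lemma 4.

A path without heavy edges between two vertices of $T^{\rm hvy}$ splits into bridges. Lemma 4 therefore gives $h_0(x)-h_0(y)\le\kappa\,d(x,y)$ for all $x,y\in V(T^{\rm hvy})$. We extend $h_0$ to $V$ by the usual Lipschitz extension,
$$h_0(v)=\min_{y\in V(T^{\rm hvy})}\big(h_0(y)+\kappa\,d(v,y)\big).$$
This is finite because $G$ is connected. It changes by at most $\kappa\ell_e$ along each non-heavy edge $e$.

Let $\varphi$ be a ramp, and define
$$h=h_0+\kappa\varphi,\qquad\tau=\kappa(\beta+1)=O\big(\eta^{5/4}\ln(1/\eta)\big).$$
For a tree edge $e=vv'$ with lower end $v$, let $w_e^+=h(v)-h(v')$. By (S3):

- $w^+_e=z_e$ if $e$ is heavy;
- $0\le w^+_e\le\tau\ell_e$ if $e$ is a non-heavy tree edge;
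- $h$ changes by at most $\tau c_e$ along each edge $e\notin T$.

Our solution of $\mathrm{LP}(T)$ is
$$w_e=(1-\eta)\big(c_e\Delta(k_e)+w_e^+\big).$$
For small $\eta$ we have $\tau\le\eta$, so (1) follows from (5) and the bounds on $w^+$.

To verify (2), let $Q$ be an alternative from $x$ to $y$, and abbreviate $A=A(Q)$ and $B=B(Q)$. Condition (S1) for $t=1$, together with $g(1)\le1$ and $\Delta(k+1)\le\frac k{k+1}\Delta(k)$, yields
$$\sum_{e\in A}c_e\Delta(k_e)-\sum_{e\in B}\frac{k_e}{k_e+1}c_e\Delta(k_e)\le c(Q).$$
For the second part of $w$, Lemma 5 gives
$$\begin{aligned}\sum_{e\in A}w^+_e-\sum_{e\in B}\frac{k_e}{k_e+1}w^+_e&=h(x)-h(y)+\sum_{e\in B}\frac{w_e^+}{k_e+1}\\&\le\tau\,c(Q)+\tau\sum_{e\in B}\frac{c_e}{k_e^2}+\sum_{e\in B\cap T^{\rm hvy}}\frac{c_e}{k_e^2}\\&=O(\tau+1/S)\,c(Q).\end{aligned}$$
For small $\eta$ this is at most $\eta\,c(Q)$. The left side of (2) is thus at most $(1-\eta)(1+\eta)\,c(Q)\le c(Q)$.

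Finally, every light edge satisfies $k_ew_e\ge\frac{1-\eta}{1+\eta}c_e\ge(1-2\eta)c_e$. The heavy edges together collect at least $(1-\eta)^2c(T^{\rm hvy})$. The shares on medium edges are nonnegative. Theorem 1 completes the proof. ∎

### A.3 Bounding the Cost of the Tree

Fix a reference Steiner tree $T^0$, and a closed walk from $r$ that traverses each edge of $T^0$ twice. We use the following reroutings from [13].

For an integer $m$, list the players in the order in which the walk first visits their sources. Cut the list into blocks of $m$ players, possibly with one smaller block at the end. For $j=1,\dots,m$, the *$j$-th block rerouting* of $T$ is defined as follows:

- The members of each full block move along the walk to its $j$-th member, and then follow that player's path in $T$.
- The members of the smaller block move along the walk to its end at $r$.

Let $x_0=1$ and $x_{a+1}=2x_a^2$. We call $T$ *block-stable* if, for all $m=256x_a^4$ with $x_a\le K$, no block rerouting has value less than $\Psi(T)$.

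**Lemma 6.** *If $T$ is block-stable and $\Psi(T)\le\Psi(T^0)$, then $c(T)=O(\log\log K)\,c(T^0)$.*

*Proof.* Fix $x=x_a\le K$ and $m=256x^4$. Let $y_e^j$ be $m$ times the number of full blocks whose $j$-th member uses $e$. Each step of the walk is used by at most one block. Since $g$ is nondecreasing and subadditive, the $j$-th rerouting has value at most
$$\sum_ec_eg(y^j_e)+2g(m)\,c(T^0).$$

Let $\tilde g$ be linear on $[0,m]$, with $\tilde g(0)=0$, and equal to the linear interpolation of $g$ on $[m,\infty)$. This function is concave and nondecreasing, and it agrees with $g$ at multiples of $m$. The average of $y^j_e$ over $j$ is at most $k_e$. Block stability and Jensen's inequality give $\Psi(T)\le\sum_ec_e\tilde g(k_e)+2g(m)\,c(T^0)$, that is,
$$\sum_{e\in T:\,k_e<m}c_e\Big(g(k_e)-\frac{k_e}m\,g(m)\Big)\le2g(m)\,c(T^0).$$
All summands are nonnegative by concavity.

Consider a load $k$ with $x\le k<2x^2$. Since $g(m)\le H_m\le2\sqrt m$, we have $kg(m)/m\le1/4\le g(k)/2$. By (6), the bracket is then at least $H_x/4$. Edges with such loads therefore cost at most $8(H_m/H_x)\,c(T^0)=O(c(T^0))$.

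There are $O(\log\log K)$ such ranges, and they cover all loads up to $K$. For the remaining edges, (6) gives $g(k_e)\ge H_K/2$ and $\Psi(T)\le\Psi(T^0)\le H_Kc(T^0)$. So they cost at most $2c(T^0)$. ∎

### A.4 Choosing the Threshold

Let $\rho=\Lambda^3$ and $J=2+\lceil28/\eta\rceil$. For $j=1,\dots,J$ put $K_j=\rho^j-1$. An index $j$ on $L$, $g$ or $\Psi$ refers to the threshold $K_j$.

**Lemma 7.** *Let $T_1,\dots,T_J$ be Steiner trees with $\Psi_j(T_j)\le\Psi_j(T_{j'})$ for all $j\in\{1,\dots,J\}$ and $j'\in\{0,\dots,J\}$, where $T_0=T^0$. Then for some $j\ge1$, the medium edges of $T_j$ with respect to $K_j$ satisfy*
$$c(T_j^{\rm med})\le\eta\,c(T^0)+\eta\,c(T_j).$$

*Proof.* Let $V_j=\Psi_j(T_j)$. By (5), $g_J\ge g_{J-1}$, so $V_J\ge V_{J-1}$. Telescoping and (6) give
$$\sum_{j=2}^{J-1}(2V_j-V_{j-1}-V_{j+1})=(V_2-V_1)-(V_J-V_{J-1})\le H_{K_2}c(T^0)\le7S\,c(T^0).$$
Choose $j$ whose summand is at most $\eta S\,c(T^0)/4$. Since $V_{j\pm1}\le\Psi_{j\pm1}(T_j)$, the loads of $T_j$ satisfy
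$$\sum_{e\in T_j}c_e\,(2g_j-g_{j-1}-g_{j+1})(k_e)\le\frac{\eta S}4\,c(T^0).\tag{10}$$

We compare $g_j$ with its untruncated version
$$\hat g_j(k)=\sum_{i=1}^{K_j}\frac k{i(k+i)}.$$
By (4), $0\le\hat g_j-g_j\le1/(\Lambda-1)$. In $\hat g_{j+1}-\hat g_j$, group the indices $i=\rho a,\dots,\rho a+\rho-1$ and bound each term by the first one of its group. This gives
$$(2\hat g_j-\hat g_{j-1}-\hat g_{j+1})(k)\ge\sum_{a=\rho^{j-1}}^{\rho^j-1}\frac1a\Big(\frac k{k+a}-\frac k{k+\rho a}\Big),$$
where every term is nonnegative.

Suppose that $\eta K_j<k\le L_j$. For $3\Lambda\rho^{j-1}\le a\le\eta K_j$ we have $a\le k$ and $\rho a\ge3k$. The bracket is then at least $1/4$, so the sum is at least
$$\frac14\ln\frac{\eta K_j}{3\Lambda\rho^{j-1}}\ge\frac14\ln\frac{\eta\Lambda^2}6\ge\frac S4.$$
The left side of (10) is therefore at least $\frac S4c(T_j^{\rm med})-\frac2{\Lambda-1}c(T_j)$. The lemma follows because $8/(S(\Lambda-1))\le\eta$. ∎

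### A.5 The Algorithm

Let $\eta$ be a sufficiently small absolute constant times $\varepsilon^2$.

1. Compute a Steiner tree $T^0$ with $c(T^0)\le2\,\mathrm{OPT}$ by the minimum spanning tree heuristic. If $c(T^0)=0$, return $T^0$ without subsidies.
2. Round all costs down to multiples of $\delta=\eta\,c(T^0)/|V|$. Steps 3 to 5 use the rounded costs $c'$.
3. Set $T_1=\dots=T_J=T^0$.
4. While possible, replace some $T_j$ by a Steiner tree of smaller $\Psi_j$ obtained in one of three ways:
   - from Proposition 1;
   - from one of the block reroutings in Appendix A.3, using Lemma 2;
   - as one of the other current trees.
5. Let $T=T_j$ be a tree as in Lemma 7. Solve $\mathrm{LP}(T)$ to obtain subsidies $b'$.
6. Return $T$, with $b_e=b'_e+c_e-c'_e$ for $e\in T$ and $b_e=0$ otherwise.

*Proof of Theorem 2.* The values of all $\Psi_j$ are integer multiples of $\delta/(K_J+L_J)!$. Initially they are at most $H_{K_J}|V|\delta/\eta$. Each replacement decreases one of the numbers $\Psi_j(T_j)$ and leaves the others unchanged. Since $J$, $K_J$ and $L_J$ depend only on $\varepsilon$, the number of replacements is linear in $|V|$ for fixed $\varepsilon$. Each replacement takes polynomial time.

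When Step 4 ends, every $T_j$ is settled and block-stable for $K_j$, and the hypothesis of Lemma 7 holds. We have $\ln K_J\le3SJ=O(\eta^{-6})$, so Lemma 6 gives
$$c'(T)=O(\log(1/\eta))\,c(T^0).$$
Proposition 2 and Lemma 7 give
$$b'(E)\le3\eta\,c'(T)+\eta\,c(T^0)=O(\eta\log(1/\eta))\,c(T^0).$$

Under $c$ and $b$, the edges of $T$ have the same prices as under $c'$ and $b'$, and all other edges are at least as expensive. Hence $b$ enforces $T$. Undoing the rounding adds at most $|V|\delta=\eta\,c(T^0)$ to both the cost and the subsidies. By the choice of $\eta$, we obtain $c(T)=O(\log(1/\varepsilon))\,\mathrm{OPT}$ and $b(E)\le\varepsilon\,\mathrm{OPT}$. ∎
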